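\documentclass[12pt]{article}

\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{proposition}[theorem]{Proposition}
  \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
  \newtheorem{example}[theorem]{Example}
  \newtheorem{remark}[theorem]{Remark}

\newcommand{\qede}{\hspace*{\fill}$\Diamond$\medskip}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\arcosh}{\operatorname{arcosh}}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\id}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Sharp large sieve inequalities in $L^p$ for all $p>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
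  We determine the best constant in the $L^p$ large sieve inequality at the
  critical spacing for $0<p<1$, the range which the known sharp methods do not
  reach. The main tool is a pointwise inequality for the conjugate function of
  $|f|^p$, obtained by averaging Jensen's formula. It also yields a sharp large
  sieve for convex functions of $\log|P|$ at any spacing, and extends the
  Donoho--Logan inequality for band-limited functions to $p<1$.
\end{abstract}

\section{Preliminaries}

For $0<p<\infty$, an integer $n\ge1$ and $0<\delta\le1$, the \emph{large sieve
constant} $\Delta_p(n,\delta)$ is the least number such that
\begin{equation}\label{eq:sieve}
  \sum_{j=1}^R \left|P(\e^{2\pi i x_j})\right|^p
  \le \Delta_p(n,\delta) \int_0^1 \left|P(\e^{2\pi i x})\right|^p \id x
\end{equation}
for all complex polynomials $P$ of degree at most $n$ and all
\emph{$\delta$-spaced} real points $x_1,\ldots,x_R$. This means that, for $j\ne
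k$, the distance from $x_j-x_k$ to the nearest integer is at least $\delta$. We
call $\delta=1/n$ the \emph{critical spacing}.

Our results involve the moments
\begin{equation}\label{eq:mp}
  m_p := \frac1\pi \int_{-\pi/2}^{\pi/2} \cos^p x \id x
  = 2^{-p}\binom{p}{p/2}.
\end{equation}
The closed form is the generating function of the log-sine integrals at $\pi$,
see \cite[\S2.1]{bs}. For instance, $1/m_2=2$, $1/m_1=\pi/2$ and
$1/m_{1/2}=1.3110\ldots$, while $1/m_p=1+p\log2+O(p^2)$ as $p\to0$.

\begin{example}[Equally spaced points]\label{eg:lower}
  Take $x_j=j/R$. The choices $P=1$, and $P=1+z^n$ with $R=n$, give
  \begin{equation}\label{eq:lower}
    \Delta_p(n,1/R)\ge R, \qquad \Delta_p(n,1/n)\ge \frac{n}{m_p}
  \end{equation}
  respectively. Hence a bound $\Delta_p(n,\delta)\le A/\delta+Bn$ can hold
  throughout the range $n\delta\le1$ only if $A\ge1$ and $A+B\ge1/m_p$.
  \qede
\end{example}

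For $p=2$ these restrictions are met exactly by the classical inequality
\begin{equation}\label{eq:selberg}
  \Delta_2(n,\delta)\le \frac1\delta+n
\end{equation}
of Selberg, for which we refer to Montgomery's survey \cite{montgomery}.
Lubinsky, M\'at\'e and Nevai \cite{lmn} extended the large sieve to all $p>0$.
Their bound is linear in $n$ and $1/\delta$ but carries a factor $(p+1)\e/2$,
and is not sharp. Donoho and Logan \cite{dl} treated band-limited functions for
$p=1$ and $p=2$, with the constants $\pi/2$ and $2$ at the critical spacing; see
\cite{bjks,hl} for later work. For all $p\ge1$, Norvidas \cite{norvidas} proved
a bound for trigonometric polynomials which in our notation (with $n$ even) is
$\lceil 1/(n\delta)\rceil\, n/m_p$. By \eqref{eq:lower} this is exact at the
critical spacing.

All of these sharp results rest on the convexity of the $L^p$ norm. For $0<p<1$
the best constant has, to our knowledge, remained unknown. We show that it is
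given by the same formula, and that \eqref{eq:selberg} has an analogue for every
$p$.

\begin{theorem}[The large sieve in $L^p$]\label{thm:main}
  Let $0<p<\infty$. Then
  \begin{equation}\label{eq:main}
    \Delta_p(n,\delta) \le \frac1\delta+\left(\frac1{m_p}-1\right)n
    \qquad\text{for } n\delta\le1.
  \end{equation}
  Consequently, $\Delta_p(n,\delta)\le \max\{n,1/\delta\}/m_p$ for all $n$ and
  $\delta$, and
  \begin{equation}\label{eq:exact}
    \Delta_p(n,1/n)=\frac{n}{m_p}
    = n\,\frac{\sqrt\pi\,\Gamma\left(1+\frac p2\right)}{\Gamma\left(\frac{1+p}2\right)}.
  \end{equation}
\end{theorem}

By Example \ref{eg:lower}, neither coefficient in \eqref{eq:main} can be
lowered. The substance of the theorem is the case $0<p<1$. For $p\ge1$ we only
refine the method of \cite{dl,norvidas}.

Erd\'elyi and Lubinsky \cite{el} studied large sieve inequalities in which
$|P|^p$ is replaced by a convex function $\psi$ of $\log|P|$. They bound the
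mean of $\psi(\log|P|)$ over the points by $C$ times the mean of
$\psi(\log(\e|P|))$ over the circle, with $C$ depending on the degree and the
points. For spaced points we obtain the sharp form, with no restriction on
$n\delta$.

\begin{theorem}[The large sieve for convex functions]\label{thm:convex}
  Let $\psi:\R\to[0,\infty)$ be convex and nondecreasing, and let
  $\psi(-\infty)$ be its limit. If $\deg P\le n$ and $x_1,\ldots,x_R$ are
  $\delta$-spaced, then
  \begin{equation}\label{eq:convex}
    \delta\sum_{j=1}^R \psi\left(\log|P(\e^{2\pi i x_j})|\right)
    \le \int_0^1 \psi\left(\log|P(\e^{2\pi i x})|+n\delta\log2\right)\id x.
  \end{equation}
  For each $n$ and each $\delta$ such that $1/\delta$ is an integer, the factor
  $\delta$ on the left cannot be increased and the term $n\delta\log2$ cannot be
  decreased.
\end{theorem}

Both theorems are proved in Section \ref{sec:sieve}.

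We end this section with some notation. Throughout, $I:=(-\pi/2,\pi/2)$. For
$\sigma>0$, the \emph{Bernstein space} $B_\sigma$ consists of the entire
functions with $f(z)=O(\e^{\sigma|\Im z|})$, and $f$ is called \emph{real} if it
is real on $\R$. Functions in $B_\sigma$ are Lipschitz on $\R$, and an entire
function of exponential type at most $\sigma$ which lies in $L^p(\R)$ belongs to
$B_\sigma$; see \cite[Ch.~6 and 11]{boas}.

If $u$ is integrable against $(1+x^2)^{-1}$ and smooth near $a$, we put
\begin{equation*}
  Lu(a) := \frac1\pi\pv\int_\R \frac{u(a)-u(x)}{(x-a)^2}\id x
  = \lim_{y\downarrow0}\frac{u(a)-U(a+iy)}{y},
\end{equation*}
where $U$ is the Poisson extension of $u$ to the upper half-plane. The
\emph{conjugate function} of $u$ is
\begin{equation*}
  \tilde u(a) := \frac1\pi\pv\int_\R \frac{u(x)}{a-x}\id x.
\end{equation*}
For $u$ which is merely bounded we add $x/(1+x^2)$ to the kernel; the choice of
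normalization is immaterial, as only differences of values will occur. If $u$ is
bounded and H\"older continuous, then $\tilde u$ is continuous, and
$\tilde u'=Lu$ wherever $u$ is smooth. These facts, and those on Hardy spaces
used below, may be found in \cite[Ch.~I--III]{garnett}.

\section{Conjugate functions of $p$th powers}

In this section $0<p<\infty$ is arbitrary. We first compare $L|f|^p$ with the
same quantity for a sinusoid, and then evaluate the latter.

\subsection{Comparison with a sinusoid}

The starting point is a boundary form of Jensen's formula.

\begin{proposition}\label{prop:jensen}
  If $F\in B_\sigma$ is real and $F(a)\ne0$, then $L\log|F|(a)\le\sigma$.
  Equality holds if $F(x)=r\cos(\sigma x-\theta)$.
\end{proposition}

\begin{proof}
  The function $\e^{i\sigma z}F(z)$ is bounded in the upper half-plane. Hence
  $\log|F|$ has a Poisson extension $U$, and
  \begin{equation*}
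    \log|F(a+iy)| \le \sigma y+U(a+iy) \qquad (y>0).
  \end{equation*}
  For a sinusoid this is an equality, because $1+\e^{2i(\sigma z-\theta)}$ is
  outer. Since $F$ is real, the left-hand side is $\log|F(a)|+O(y^2)$. It
  remains to subtract $U(a+iy)$, divide by $y$ and let $y\downarrow0$.
\end{proof}

We pass from $\log|f|$ to $|f|^p$ by averaging over an auxiliary parameter. This
device goes back to Arestov's proof \cite{arestov} of Bernstein's inequality for
$p<1$. An integration of the same kind, of a quantity which measures non-real
zeros, occurs in the work of Hein\"avaara \cite{heinavaara} on traces. Here we
average over sinusoids.

\begin{proposition}\label{prop:compare}
  Let $f\in B_\sigma$ be real with $f(a)\ne0$, and let
  \begin{equation*}
    s(x) := f(a)\cos\sigma(x-a)+\sigma^{-1}f'(a)\sin\sigma(x-a).
  \end{equation*}
  Then $L|f|^p(a)\le L|s|^p(a)$.
\end{proposition}

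\begin{proof}
  Note that $f(x)-s(x)=O((x-a)^2)$. Fix $r>0$ with $r\ne|f(a)|$ and put
  $w_\theta(x):=r\cos(\sigma x-\theta)$. For all but at most two $\theta$ in
  $[0,2\pi)$ we have $w_\theta(a)\ne f(a)$. Proposition \ref{prop:jensen} then
  applies to $f-w_\theta$, and it applies with equality to the sinusoid
  $s-w_\theta$. Subtracting, we obtain
  \begin{equation}\label{eq:theta}
    \int_\R \frac{\log|f(x)-w_\theta(x)|-\log|s(x)-w_\theta(x)|}{(x-a)^2}\id x\ge0.
  \end{equation}

  We claim that the integrand is absolutely integrable in $(x,\theta)$. Away
  from $x=a$ this holds because $\int_0^{2\pi}|\log|u-r\cos\theta||\id\theta$ is
  bounded for bounded $u$. Near $x=a$ we use
  \begin{equation*}
    |\log\alpha-\log\beta|
    \le \tfrac43\,|\alpha-\beta|^{3/4}\left(\alpha^{-3/4}+\beta^{-3/4}\right)
    \qquad(\alpha,\beta>0).
  \end{equation*}
  The integral $\int_0^{2\pi}|u-r\cos\theta|^{-3/4}\id\theta$ is bounded as long
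  as $u$ stays away from $\pm r$. Thus the $\theta$-integral of the modulus of
  the integrand in \eqref{eq:theta} is $O(|x-a|^{-1/2})$, which proves the claim.

  Jensen's formula, applied to $z^2-2(u/r)z+1$, gives for real $u$
  \begin{equation*}
    \frac1{2\pi}\int_0^{2\pi}\log|u-r\cos\theta|\id\theta
    = \log\frac r2+J\left(\frac{|u|}r\right),
    \qquad J(v):=\arcosh\max\{v,1\}.
  \end{equation*}
  Averaging \eqref{eq:theta} over $\theta$ therefore yields
  \begin{equation}\label{eq:r}
    \int_\R \frac{J(|f(x)|/r)-J(|s(x)|/r)}{(x-a)^2}\id x\ge0.
  \end{equation}
  Finally, $\int_0^\infty J(|u|/r)\,r^{p-1}\id r=K|u|^p$ for a constant
  $0<K<\infty$. We multiply \eqref{eq:r} by $r^{p-1}$ and integrate over $r$.
  Since $J$ is monotone, the modulus of the integrand has the double integral
  $K\int_\R\big||f|^p-|s|^p\big|(x-a)^{-2}\id x$, which is finite. Hence
  \begin{equation*}
    \int_\R\frac{|f(x)|^p-|s(x)|^p}{(x-a)^2}\id x\ge0,
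  \end{equation*}
  and this is the assertion.
\end{proof}

\subsection{Evaluation of the conjugate of $|\cos x|^p$}

Write $|\cos x|^p=\sum_{k\in\Z}a_k\e^{2ikx}$, so that $a_0=m_p$ and the
$a_k=a_{-k}$ are real. We set
\begin{equation*}
  G(z) := a_0+2\sum_{k\ge1}a_k\e^{2ikz}, \qquad
  D(x) := \int_0^x\sec^pt\id t, \qquad \kappa := p\,m_p.
\end{equation*}

\begin{proposition}\label{prop:G}
  The function $G$ is analytic with positive real part in the upper half-plane,
  and is continuous up to $\R$. For $x\in I$,
  \begin{equation}\label{eq:G}
    G(x) = \left(1+i\kappa D(x)\right)\cos^px.
  \end{equation}
  Consequently, $u(x)=|\cos x|^p$ satisfies $Lu=\kappa(1+Du')$ on $I$.
\end{proposition}

\begin{proof}
  The function $u$ is absolutely continuous with $u'\cos x+pu\sin x=0$ almost
  everywhere. Since
  \begin{equation}\label{eq:exp}
    \left(\cos z\,\frac{\mathrm d}{\mathrm dz}+p\sin z\right)\e^{2ikz}
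    = \frac i2\left((2k-p)\e^{i(2k+1)z}+(2k+p)\e^{i(2k-1)z}\right),
  \end{equation}
  it follows that $(2k+2+p)a_{k+1}=(p-2k)a_k$. Thus $a_k=O(k^{-1-p})$, and $G$
  is continuous up to $\R$. Its real part is the Poisson extension of $u$, hence
  positive, and $G(0)=u(0)=1$.

  When \eqref{eq:exp} is applied to the series for $G$, the recursion cancels
  all terms except those in $\e^{\pm iz}$. These leave
  \begin{equation*}
    G'(z)\cos z+pG(z)\sin z = ip\,a_0\cos z.
  \end{equation*}
  In the half-strip above $I$ this reads $(G\sec^pz)'=i\kappa\sec^pz$, and
  integration from $0$ gives \eqref{eq:G}. Lastly,
  $Lu=(\Im G)'=\kappa(Du)'=\kappa(1+Du')$ on $I$.
\end{proof}

\subsection{A differential inequality}

Combining the last two propositions, we arrive at a family of inequalities which
are \emph{linear} in $|f|^p$. They take the place of convexity.

\begin{theorem}\label{thm:diff}
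  Let $f\in B_\sigma$ be real, let $h=|f|^p$, and suppose that $f(a)\ne0$. Then,
  for every $t\in I$,
  \begin{equation}\label{eq:diff}
    Lh(a) \le \kappa\left(\sigma h(a)\sec^pt+D(t)h'(a)\right).
  \end{equation}
  The inequality is strict unless $f'(a)/f(a)=-\sigma\tan t$.
\end{theorem}

\begin{proof}
  Define $t_0\in I$ by $f'(a)/f(a)=-\sigma\tan t_0$, so that
  $h'(a)=-\sigma p\,h(a)\tan t_0$. The sinusoid of Proposition
  \ref{prop:compare} satisfies
  \begin{equation*}
    |s(x)|^p = h(a)\sec^pt_0\,\left|\cos(\sigma(x-a)+t_0)\right|^p.
  \end{equation*}
  By Proposition \ref{prop:G} and scaling, $L|s|^p(a)$ equals the right-hand
  side of \eqref{eq:diff} at $t=t_0$. So \eqref{eq:diff} holds for $t=t_0$. The
  derivative of its right-hand side with respect to $t$ is
  $\kappa\sigma p\,h(a)\sec^pt\,(\tan t-\tan t_0)$, whence $t_0$ is the unique
  minimum point.
\end{proof}

\section{Construction of a kernel}\label{sec:kernel}

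Throughout this section $0\le p\le1$. For $p=0$ we take $m_0=1$, $\kappa=0$ and
$G=1$. We shall integrate \eqref{eq:diff} against a weight, chosen so that the
periodization of the resulting kernel is constant. This requirement is a
singular integral equation of Carleman type, whose solution is
\begin{equation}\label{eq:g}
  g_p(x) := \cot x\,\Re\frac1{G(x)}
  = \frac{\cot x\,\sec^px}{1+\kappa^2D(x)^2} \qquad (x\in I,\ x\ne0).
\end{equation}
We extend $g=g_p$ by zero outside $I$. It is odd, and positive on $(0,\pi/2)$.
Moreover, $g(x)-1/x$ is smooth near $0$, and $g$ is bounded near $\pm\pi/2$
because $\cos^px\ge\cos x$. The kernel is
\begin{equation}\label{eq:c}
  c_p := \tilde g+\kappa Dg,
\end{equation}
where $\tilde g$ is taken as a principal value at $0$ as well, and $Dg$ is zero
outside $I$. For a function $h$ we write
\begin{equation*}
  Wh(a) := \frac1\pi\int_{a+I}h(x)\id x
\end{equation*}
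for its mean over the interval of length $\pi$ centred at $a$.

\begin{proposition}[Averaging property]\label{prop:kernel}
  The kernel $c_p$ is nonnegative, bounded and integrable. There is a positive
  measure $\nu_p$ on $\R$ of total mass $1/m_p$ such that, for all measurable
  $h\ge0$,
  \begin{equation}\label{eq:nu}
    \frac1\pi\int_\R c_p(x)h(x)\id x = \int_\R Wh(a)\id\nu_p(a).
  \end{equation}
\end{proposition}

\begin{proof}
  Write $c=c_p$. We first compute the periodization of $c$. By the partial
  fraction expansion of the cotangent, for $x\in I\setminus\{0\}$,
  \begin{equation}\label{eq:per1}
    \sum_{j\in\Z}\tilde g(x+j\pi) = \frac1\pi\pv\int_I g(b)\cot(x-b)\id b.
  \end{equation}
  The right-hand side is the periodic conjugate of $g$. Consider the
  $\pi$-periodic function
  \begin{equation*}
    Q(z) := \left(\frac1{G(z)}-1\right)\cot z.
  \end{equation*}
  Both $1/G$ and $i\cot z$ have positive real part in the upper half-plane. So,
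  in the variable $\e^{2iz}$, the function $Q$ belongs to the Hardy space
  $H^{1/3}$. Its boundary values are bounded, by \eqref{eq:G} and
  $\cos^px\ge\cos x$. Hence $Q$ is bounded, by Smirnov's theorem. On $I$ we have
  $\Re Q=g-\cot$ and $\Im Q=-\kappa Dg$, while $Q(i\infty)=-i(1/m_p-1)$. The
  periodic conjugate of $g-\cot$ is therefore $-\kappa Dg+1/m_p-1$. That of
  $\cot$ is $1$ away from the pole, in view of
  \begin{equation*}
    \cot b\,\cot(x-b) = 1+\cot x\,\left(\cot b+\cot(x-b)\right).
  \end{equation*}
  Thus \eqref{eq:per1} equals $1/m_p-\kappa Dg$. In other words, almost
  everywhere on $I$,
  \begin{equation}\label{eq:per2}
    c(x) = \frac1{m_p}-S(x), \qquad S(x):=\sum_{j\ne0}\tilde g(x+j\pi).
  \end{equation}
  We take \eqref{eq:per2} as the value of $c$ everywhere on $I$.

  Next we show that the even function $c$ is nonincreasing on $[0,\infty)$. For
  $x>\pi/2$,
  \begin{equation}\label{eq:tail}
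    c(x) = \tilde g(x) = \frac1\pi\int_0^{\pi/2}g(b)\,\frac{2b}{x^2-b^2}\id b
  \end{equation}
  is positive, decreasing, convex and $O(x^{-2})$. It follows that $S$ is even
  and convex on $I$, so that $c$ is nonincreasing on $[0,\pi/2)$. At $\pi/2$,
  monotone convergence and the partial fraction expansion of the tangent give
  \begin{align*}
    S\left(\tfrac\pi2-\right)+\tilde g\left(\tfrac\pi2+\right)
    &= \frac2\pi\int_0^{\pi/2}g(b)\sum_{j\ge0}\frac{2b}{(j+\frac12)^2\pi^2-b^2}\id b \\
    &= \frac2\pi\int_0^{\pi/2}g(b)\tan b\id b
    = \frac1\pi\int_I\Re\frac1{G(b)}\id b \le \frac1{m_p}.
  \end{align*}
  The last step is Fatou's lemma, since the positive harmonic function
  $\Re(1/G)$ has mean $1/m_p$ on each horizontal line in the upper half-plane.
  Hence $c(\frac\pi2-)\ge c(\frac\pi2+)>0$. We define $c(\pm\pi/2)$ to be the
  mean of these two limits. Then $c$ is positive and nonincreasing on
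  $[0,\infty)$, and $\sum_jc(x+j\pi)=1/m_p$ for every $x$.

  Finally, put
  \begin{equation*}
    V(x) := \sum_{j\ge0}c\left(x-\tfrac\pi2-j\pi\right)
    = \frac1{m_p}-\sum_{j\ge0}c\left(x+\tfrac\pi2+j\pi\right).
  \end{equation*}
  The first expression is nondecreasing for $x\le\pi/2$ and the second for
  $x\ge-\pi/2$. So $V$ increases from $0$ to $1/m_p$, and we let $\nu_p$ be its
  Stieltjes measure. As $c(x)=V(x+\frac\pi2)-V(x-\frac\pi2)$, we have
  $c(x)=\nu_p(x+I)$ for almost every $x$. Now \eqref{eq:nu} follows from
  Fubini's theorem.
\end{proof}

The pole of $g$ at the origin is what produces a point value.

\begin{proposition}[Inversion formula]\label{prop:inv}
  If $h$ is bounded and H\"older continuous on $\R$, then
  \begin{equation}\label{eq:inv}
    \int_0^{\pi/2}g(b)\left(\tilde h(b)-\tilde h(-b)\right)\id b
    = \pi h(0)-\int_\R\tilde g(x)h(x)\id x.
  \end{equation}
\end{proposition}

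\begin{proof}
  Using a smooth cutoff, it suffices to treat two cases. If $h$ vanishes on
  $[-\pi,\pi]$, then
  \begin{equation*}
    \tilde h(b)-\tilde h(-b) = -\frac1\pi\int_\R h(x)\,\frac{2b}{x^2-b^2}\id x,
  \end{equation*}
  and \eqref{eq:inv} follows from \eqref{eq:tail} and Fubini's theorem.

  If $h$ has compact support, write $g(b)=1/b+g_*(b)$ with $g_*\in L^2(\R)$ odd,
  and extend the integral on the left to $(0,\infty)$. The term $1/b$
  contributes $\pv\int_\R\tilde h(b)\,b^{-1}\id b=\pi h(0)$, because the
  conjugate of $\tilde h$ is $-h$. The term $g_*$ contributes $\int_\R
  g_*\tilde h=-\int_\R\tilde g_*h$. Moreover $\tilde g_*(x)=\tilde g(x)$ for
  almost every $x$, since $\pv\int_\R b^{-1}(x-b)^{-1}\id b=0$ for $x\ne0$.
\end{proof}

We shall also need the primitives
\begin{equation*}
  \Phi_p(x) := \int_{|x|}^{\pi/2}g_p(b)\id b \qquad (x\in I).
\end{equation*}

\begin{example}[The case $p=0$]\label{eg:zero}
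  Here $g_0=\cot$ on $I$, the measure $\nu_0$ is a probability measure, and
  $\Phi_0(x)=-\log|\sin x|$. Euler's log-sine integral gives
  \begin{equation}\label{eq:log2}
    \frac1\pi\int_I\Phi_0(x)\id x = \log2,
  \end{equation}
  which is the constant appearing in Theorem \ref{thm:convex}.
  \qede
\end{example}

\begin{proposition}\label{prop:phi}
  For $0<p\le1$ we have $\Phi_p\ge\Phi_0$ on $I$.
\end{proposition}

\begin{proof}
  By \eqref{eq:g} it suffices to show that $E:=\sec^px-1-\kappa^2D^2$ is
  nonnegative on $[0,\pi/2)$. We have $E(0)=0$ and
  $E'=\sec^px\,(p\tan x-2\kappa^2D)$. Now $D(x)\le\int_0^x\sec^2t\id t=\tan x$.
  Also $m_p\le m_2^{p/2}=2^{-p/2}$ by H\"older's inequality, and $2p\le2^p$ for
  $p\le1$. Hence $2\kappa^2\le2p^22^{-p}\le p$, and so $E'\ge0$.
\end{proof}

\section{Point values and interval means}

All of our large sieve inequalities come from the following local estimate.

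\begin{theorem}\label{thm:local}
  Let $0<p<\infty$ and $0<\sigma\le1$. There is a positive measure $\nu$ on $\R$
  with $\nu(\R)\le1+\sigma(1/m_p-1)$ such that, for all $f\in B_\sigma$,
  \begin{equation}\label{eq:local}
    |f(0)|^p \le \int_\R W|f|^p(a)\id\nu(a).
  \end{equation}
\end{theorem}

\subsection{The case $0<p\le1$}

\begin{proof}[Proof of Theorem \ref{thm:local} for $0<p\le1$]
  Suppose first that $f$ is real and not identically zero. Then $h=|f|^p$ is
  bounded and H\"older continuous, and it is smooth away from the isolated zeros
  of $f$. The function
  \begin{equation}\label{eq:M}
    M(a) := \tilde h(a)-\kappa D(a)h(a)+(1-\sigma)\kappa\int_0^ah(x)\sec^px\id x
  \end{equation}
  is continuous on $I$. Away from the zeros of $f$ its derivative is
  $Lh-\kappa(\sigma h\sec^p+Dh')$, which is nonpositive by Theorem
  \ref{thm:diff} with $t=a$. Hence $M$ is nonincreasing. For $0<b<\pi/2$, the
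  inequality $M(b)\le M(-b)$ reads
  \begin{equation*}
    \tilde h(b)-\tilde h(-b)+(1-\sigma)\kappa\int_{-b}^bh(x)\sec^px\id x
    \le \kappa D(b)\left(h(b)+h(-b)\right).
  \end{equation*}
  We multiply by $g_p(b)>0$ and integrate over $(0,\pi/2)$. By Proposition
  \ref{prop:inv} and \eqref{eq:c},
  \begin{equation}\label{eq:one}
    \pi h(0)+(1-\sigma)\kappa\int_I\Phi_p(x)h(x)\sec^px\id x
    \le \int_\R c_p(x)h(x)\id x.
  \end{equation}

  Likewise, Theorem \ref{thm:diff} with $t=0$ shows that $\tilde
  h(a)-\sigma\kappa\int_0^ah$ is nonincreasing. Here we use the weight $g_0$,
  while still $h=|f|^p$ and $\kappa=pm_p$, and obtain
  \begin{equation}\label{eq:zero}
    \pi h(0)-\sigma\kappa\int_I\Phi_0(x)h(x)\id x \le \int_\R c_0(x)h(x)\id x.
  \end{equation}
  We note for later that \eqref{eq:zero} holds for every $\sigma>0$.

  Now add $\sigma$ times \eqref{eq:one} to $1-\sigma$ times \eqref{eq:zero}. The
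  integrals over $I$ combine to
  $\sigma(1-\sigma)\kappa\int_I(\Phi_p\sec^p-\Phi_0)h$, which is nonnegative by
  Proposition \ref{prop:phi}. By Proposition \ref{prop:kernel}, this proves
  \eqref{eq:local} for real $f$ with $\nu=\sigma\nu_p+(1-\sigma)\nu_0$. The mass
  of this measure is $1+\sigma(1/m_p-1)$.

  For general $f$, we apply this to the real functions
  $f_\alpha(z)=\frac12\big(\e^{i\alpha}f(z)+\e^{-i\alpha}\overline{f(\bar z)}\big)$
  in $B_\sigma$. We then integrate over $\alpha$, using
  $\int_0^\pi|f_\alpha(x)|^p\id\alpha=\pi m_p|f(x)|^p$ for real $x$.
\end{proof}

\subsection{The case $p\ge1$}

Here we follow Donoho and Logan \cite{dl} in inverting a convolution by means of
a convex multiplier, and Norvidas \cite{norvidas} in combining this with
H\"older's inequality.

\begin{proof}[Proof of Theorem \ref{thm:local} for $p\ge1$]
  Let $\varphi(x)=\cos^{p-1}\sigma x$ and
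  $\hat\varphi(\xi)=\int_I\varphi(x)\cos\xi x\id x$. On $[-\sigma,\sigma]$ the
  function $\hat\varphi$ is smooth, even, positive and concave, since $|\xi
  x|<\pi/2$. So $1/\hat\varphi$ is even and convex. Two integrations by parts
  show that its Fourier series on this interval has the form
  \begin{equation*}
    \frac1{\hat\varphi(\xi)} = \sum_{k\in\Z}(-1)^k\beta_k\,\e^{ik\pi\xi/\sigma},
    \qquad \beta_k\ge0, \qquad \sum_{k\in\Z}\beta_k=\frac1{\hat\varphi(\sigma)}.
  \end{equation*}
  Therefore
  \begin{equation}\label{eq:repr}
    f(0) = \sum_{k\in\Z}(-1)^k\beta_k\int_I\varphi(x)\,f\left(x+\frac{k\pi}\sigma\right)\id x
  \end{equation}
  for $f(x)=\e^{i\xi x}$ with $|\xi|\le\sigma$. By the Paley--Wiener theorem,
  \eqref{eq:repr} then holds for $f\in B_\sigma\cap L^2(\R)$. It extends to all
  $f\in B_\sigma$ by bounded convergence, on applying it to
  $f((1-\epsilon)x)\sin(\epsilon\sigma x)/(\epsilon\sigma x)$.

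  Since $\hat\varphi(\sigma)=\int_I\cos^p\sigma x\id x$, H\"older's inequality
  gives $|\int_I\varphi F|^p\le\hat\varphi(\sigma)^{p-1}\int_I|F|^p$. Applying
  this to each term of \eqref{eq:repr}, and H\"older's inequality once more to
  the sum, we find
  \begin{equation*}
    |f(0)|^p \le \pi\sum_{k\in\Z}\beta_k\,W|f|^p(k\pi/\sigma).
  \end{equation*}
  This is \eqref{eq:local} for a measure of mass
  $\pi/\hat\varphi(\sigma)=\theta/v(\theta)$, where $\theta=\sigma\pi/2$ and
  $v(\theta)=\int_0^\theta\cos^pt\id t$.

  The function $\theta/v$ has the values $1$ and $1/m_p$ at the ends of
  $[0,\pi/2]$, so it remains to see that it is convex. Its second derivative is
  $v'E/v^3$, with $E=2\theta v'+(p\theta\tan\theta-2)v$. Finally, $E(0)=0$ and
  \begin{equation*}
    E' = p\,(v-\theta v')\tan\theta+p\,\theta v\sec^2\theta \ge 0.
    \qedhere
  \end{equation*}
\end{proof}

\subsection{The logarithmic case}

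In the limit $p\to0$ the restriction on $\sigma$ disappears.

\begin{theorem}\label{thm:log}
  Let $\psi$ be as in Theorem \ref{thm:convex}. For all $\sigma>0$ and $f\in
  B_\sigma$,
  \begin{equation}\label{eq:loglocal}
    \psi(\log|f(0)|) \le \int_\R W\left[\psi(\log|f|+\sigma\log2)\right](a)\id\nu_0(a).
  \end{equation}
\end{theorem}

\begin{proof}
  We may assume that $f(0)\ne0$. Let $f$ be real. Subtract $\pi=\int_\R c_0$
  from both sides of \eqref{eq:zero}, divide by $p\pi$, and let $p\downarrow0$.
  The functions $(|f|^p-1)/p$ are bounded above and decrease to $\log|f|$, while
  $\kappa/p\to1$. With \eqref{eq:log2} we obtain
  \begin{equation*}
    \log|f(0)| \le \frac1\pi\int_\R c_0(x)\log|f(x)|\id x+\sigma\log2.
  \end{equation*}
  The same inequality for complex $f$ follows on applying it to the real
  function $f(z)\overline{f(\bar z)}$ in $B_{2\sigma}$. As $c_0/\pi$ is a
  probability density, Jensen's inequality and \eqref{eq:nu} give
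  \eqref{eq:loglocal}.
\end{proof}

\section{Large sieve inequalities}\label{sec:sieve}

\subsection{Polynomials}

If $\deg P\le n$, then $f(x):=\e^{-\pi inx}P(\e^{2\pi ix})$ belongs to $B_{\pi
n}$, and $|f|$ has period $1$ on $\R$. For $\delta$-spaced points $x_j$, the
function $f(x_j+\delta x/\pi)$ of $x$ belongs to $B_{n\delta}$. For each fixed
$a$, the intervals
\begin{equation*}
  I_j(a) := x_j+\frac\delta\pi(a+I), \qquad j=1,\ldots,R,
\end{equation*}
have length $\delta$ and are pairwise disjoint modulo $1$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $n\delta\le1$. Theorem \ref{thm:local} with $\sigma=n\delta$ gives
  \begin{equation}\label{eq:sum}
    \sum_{j=1}^R|f(x_j)|^p
    \le \frac1\delta\int_\R\sum_{j=1}^R\int_{I_j(a)}|f(x)|^p\id x\id\nu(a)
    \le \frac{\nu(\R)}\delta\int_0^1|f(x)|^p\id x,
  \end{equation}
  which is \eqref{eq:main}. The bound $\max\{n,1/\delta\}/m_p$ follows directly
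  when $n\delta\le1$. When $n\delta>1$ it follows because the points are then
  also $1/n$-spaced. Together with \eqref{eq:lower}, this proves
  \eqref{eq:exact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
  The inequality follows from Theorem \ref{thm:log} with $\sigma=n\delta$, by
  summing as in \eqref{eq:sum}.

  For the sharpness, let $\delta=1/R$ and $x_j=j/R$. With $\psi=1$ we have
  equality in \eqref{eq:convex}, so the factor $\delta$ cannot be increased.
  Next take $P=(z-\zeta)^n$ with $\zeta^R=-1$. The mean of $\log|P|$ over the
  points is $n\delta\log2$, and its mean over the circle is $0$. Taking
  $\psi(u)=\max\{u+N,0\}$ and letting $N\to\infty$ shows that $n\delta\log2$
  cannot be decreased.
\end{proof}

\begin{remark}[Extremal polynomials]
  Let $0<p\le1$ and $\delta=1/n$. Equality in \eqref{eq:sieve} with $P\ne0$
  forces equality throughout \eqref{eq:sum}, and so $R=n$. For a real nonzero
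  function and $\sigma=1$, equality in \eqref{eq:one} forces the function $M$ of
  \eqref{eq:M} to be constant. By the last clause of Theorem \ref{thm:diff}, the
  function is then a multiple of $\cos x$. Applying this to almost every
  $f_\alpha$, we see that the only extremal polynomials are the multiples of
  $1+(z/\zeta)^n$ with $|\zeta|=1$, sampled at the roots of $z^n=\zeta^n$.
  \qede
\end{remark}

\begin{example}[Several variables]
  Let $P$ have degree at most $n_i$ in its $i$th variable, $1\le i\le d$, and
  let $n_i\delta_i\le1$. Consider points of $(\R/\Z)^d$, any two of which are at
  least $\delta_i$ apart in the $i$th coordinate for some $i$. We apply Theorem
  \ref{thm:local} in each variable in turn. The intervals in \eqref{eq:sum}
  become disjoint boxes, and the large sieve holds with the constant
  \begin{equation*}
    \prod_{i=1}^d\left(\frac1{\delta_i}+\left(\frac1{m_p}-1\right)n_i\right).
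  \end{equation*}
  If all $\delta_i=1/n_i$, this is attained by $\prod_i(1+z_i^{n_i})$.
  \qede
\end{example}

\subsection{Band-limited functions}

For a positive Borel measure $\mu$ on $\R$ and $\ell>0$, put
\begin{equation*}
  \rho_\mu(\ell) := \frac1\ell\,\sup_{x\in\R}\mu\big([x,x+\ell)\big).
\end{equation*}
The next result extends the inequality of Donoho and Logan \cite{dl} to all
$p>0$. For counting measures it is a sharp form of the Plancherel--P\'olya
inequality for separated sequences \cite[\S6.7]{boas}.

\begin{theorem}\label{thm:pw}
  Let $0<p<\infty$, $\sigma\ell\le\pi$ and $\rho_\mu(\ell)<\infty$. For all
  $f\in B_\sigma\cap L^p(\R)$,
  \begin{equation}\label{eq:pw}
    \int_\R|f|^p\id\mu
    \le \left(1+\left(\frac1{m_p}-1\right)\frac{\sigma\ell}\pi\right)
    \rho_\mu(\ell)\int_\R|f(x)|^p\id x.
  \end{equation}
  For $\sigma\ell=\pi$ the constant $1/m_p$ is best possible.
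\end{theorem}

\begin{proof}
  Theorem \ref{thm:local}, applied to $x\mapsto f(y+\ell x/\pi)$, gives
  \begin{equation*}
    |f(y)|^p \le \frac1\ell\int_\R\int_{y+\ell(a+I)/\pi}|f(x)|^p\id x\id\nu(a).
  \end{equation*}
  We integrate with respect to $\mu$. For fixed $a$ and $x$, the points $y$
  which contribute fill an open interval of length $\ell$, and \eqref{eq:pw}
  follows.

  Now let $\sigma\ell=\pi$. Choose an integer $k>1/p$, and put
  $\chi(x)=(\sin x/x)^k$ and
  \begin{equation*}
    f_\epsilon(x) = \chi(\epsilon\sigma x/k)\cos((1-\epsilon)\sigma x).
  \end{equation*}
  Then $f_\epsilon\in B_\sigma\cap L^p(\R)$. Let $\mu_\epsilon$ be the counting
  measure on $\frac\ell{1-\epsilon}\Z$, so that
  $\rho_{\mu_\epsilon}(\ell)=1/\ell$, and put
  $N_\epsilon=\int_\R|\chi(\epsilon\sigma x/k)|^p\id x$. As $\epsilon\to0$, we
  have $\int|f_\epsilon|^p\id\mu_\epsilon\sim N_\epsilon/\ell$ by convergence of
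  Riemann sums. Also $\int|f_\epsilon|^p\id x\sim m_pN_\epsilon$, by averaging
  the periodic factor.
\end{proof}

As in \cite{dl}, such an inequality allows a signal to be recovered exactly from
sparse noise of any size. The \emph{Nyquist density} of a measurable set $T$ is
$\rho_\mu(\pi/\sigma)$, where $\mu$ is Lebesgue measure restricted to $T$.

\begin{corollary}\label{cor:logan}
  Let $0<p\le1$ and $f\in B_\sigma\cap L^p(\R)$. Suppose that $\eta\in L^p(\R)$
  vanishes outside a set $T$ of Nyquist density less than $m_p/2$. Then $f$ is
  the unique best approximation to $f+\eta$ in $L^p(\R)$ from $B_\sigma\cap
  L^p(\R)$.
\end{corollary}

\begin{proof}
  If $u\in B_\sigma\cap L^p(\R)$ is nonzero, then
  $\int_T|u|^p<\int_{\R\setminus T}|u|^p$ by Theorem \ref{thm:pw}. Since
  $p\le1$,
  \begin{equation*}
    \int_\R|\eta+u|^p
    \ge \int_T\left(|\eta|^p-|u|^p\right)+\int_{\R\setminus T}|u|^p
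    > \int_\R|\eta|^p.
    \qedhere
  \end{equation*}
\end{proof}

\begin{remark}
  For $p=1$ we recover the density $1/\pi$ of \cite{dl}. As $p\to0$ the
  admissible density tends to $1/2$, and at $1/2$ no method of recovery can
  succeed. Indeed, split $\R$ into consecutive intervals of length
  $\pi/(2\sigma)$, and let $T$ consist of every second one. Both $T$ and its
  complement have Nyquist density $1/2$. If $u$ is band-limited, the function
  equal to $u$ on $T$ and to $0$ elsewhere is a corruption of $0$ on $T$, and
  also a corruption of $u$ on the complement.
  \qede
\end{remark}

\section{Conclusion}

Theorem \ref{thm:main} evaluates $\Delta_p(n,\delta)$ at the critical spacing
and gives the best linear bound for $n\delta\le1$. It does not evaluate the
constant at other spacings. For $p=2$, inequality \eqref{eq:main} persists for
$n\delta>1$, by \eqref{eq:selberg}. Theorem \ref{thm:convex} with
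$\psi(u)=\e^{pu}$ gives $\Delta_p(n,\delta)\le2^{pn\delta}/\delta$ at every
spacing, which agrees with \eqref{eq:main} to first order as $p\to0$. Does
\eqref{eq:main} hold for all $n$ and $\delta$ whenever $0<p<2$?

Finally, for $0<p<1$ and $n\delta=1/k$ with $k$ an integer, sampling $1+z^n$ at
equally spaced points gives
\begin{equation*}
  \delta\,\Delta_p(n,\delta) \ge \frac1{k\,m_p}\sum_{j=1}^k\sin^p\frac{(2j-1)\pi}{2k}.
\end{equation*}
We have shown that this is an equality for $k=1$. We do not know whether it is
one for $k\ge2$.

\end{document}
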